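\documentclass[a4paper,11pt]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks]{hyperref}
\setlist[enumerate]{label=\textnormal{(\roman*)},noitemsep}

\newtheoremstyle{parastyle}{9pt}{9pt}{}{}{\bfseries}{}{.5em}{\thmnumber{#2.}\thmnote{ #3.}}
\newtheoremstyle{thmstyle}{9pt}{9pt}{\itshape}{}{\bfseries}{}{.5em}{\thmnumber{#2.} \thmname{#1.}}
\theoremstyle{parastyle}
\newtheorem{para}{}[section]
\theoremstyle{thmstyle}
\newtheorem{theorem}[para]{Theorem}
\newtheorem{lemma}[para]{Lemma}
\numberwithin{equation}{para}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Db}{\mathsf{D}}
\newcommand{\sHom}{\mathcal{H}\mathit{om}}
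\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Projective compactifications by orthosymplectic complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that every complex smooth projective variety carries self-dual Bridgeland stability conditions with projective moduli spaces of orthosymplectic complexes. At large volume, these spaces contain the moduli of stable orthogonal or symplectic bundles as open subschemes, and every semistable complex is a slope semistable bundle outside codimension two. This confirms a proposal of Bu in all dimensions.
\end{abstract}

\section{Introduction}

\begin{para}
On a smooth projective variety of dimension at least two, a family of stable principal bundles need not have a bundle as its limit, so to compactify their moduli one must choose which singular objects to admit. G\'omez and Sols \cite{GS} use torsion-free sheaves. For the orthogonal and symplectic groups, Bu \cite{Bu} proposed using \emph{orthosymplectic complexes}, that is, perfect complexes with a symmetric or antisymmetric self-duality. The main theorem of that paper, \cite[Theorem~4.4]{Bu}, provides proper good moduli spaces for such complexes, given a self-dual Bridgeland stability condition which is rational and has the generic flatness and boundedness properties.

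This leaves open whether one obtains a compactification. The examples of such stability conditions listed in \cite{Bu} live on curves, surfaces and certain threefolds. Moreover, the theorem does not say that stable bundles give points of the moduli space, or that its points resemble bundles.
\end{para}

\begin{para}
Our main result, Theorem~\ref{thm-main}, settles these questions. For \emph{every} polarized complex smooth projective variety $(X,H)$, we construct self-dual stability conditions $\tau_t$, for $t\gg0$, with the following properties.
\begin{enumerate}
\item The $\tau_t$-semistable orthosymplectic complexes with Chern character $\alpha$ have a \emph{projective} good moduli space $M_\alpha(\tau_t)$.
\item If $\rk\alpha>0$ and $t\geq t_0(\alpha)$, each of these complexes is an $H$-semistable orthogonal or symplectic bundle outside a closed subset of codimension at least two.
\item For the same $\alpha$ and $t$, the moduli space of all $H$-stable orthogonal or symplectic bundles of class $\alpha$ is an open subscheme of $M_\alpha(\tau_t)$.
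\end{enumerate}
The construction covers all the twisted dualities considered in \cite{Bu}. Statements (ii) and (iii) come from Theorem~\ref{thm-volume}, which compares Bridgeland stability with slope stability for arbitrary complexes of positive rank.
\end{para}

\begin{para}
We start from the stability conditions of Li \cite{Li}, which are induced from those of Liu \cite{Liu} on powers of an elliptic curve, and were developed further in \cite{LLL}. They are not self-dual in general. We show that they are close to their duals, and take the midpoint. Projectivity then follows by combining the theorem of Nuer, Tajakka and Tirabassi \cite{NTT} with Bu's finiteness theorem for fixed loci.

Most of the work is in (ii) and (iii). The main tool, Theorem~\ref{thm-excess}, says that on a power of an elliptic curve the normalized mass of a complex is at least its total generic rank, and that the excess decays at a definite rate as the volume grows. Lemma~\ref{lem-rigid} then bounds the higher Chern characters of complexes with small excess.
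\end{para}

\begin{para}
On surfaces, self-duality places us on the vertical wall, which Tajakka \cite{Taj} relates to the Uhlenbeck compactification. In arbitrary dimension, the closest earlier work is by Xu \cite{Xu}. For $X\subset\bP^N$ and a ray of complexified polarizations with angle in $(\pi-\pi/N,\pi)$, Xu proves that Gieseker semistability is equivalent to Bridgeland semistability along an entire tail of the ray, and announces a comparison at individual large radii. The self-dual direction has angle $\pi/2$ and lies outside this sector, and (ii) assumes semistability at only one value of $t$. Two of our devices appear in \cite{Xu}: transferring phase bounds by degenerating along a linear projection (Lemma~\ref{lem-compare}), and testing a destabilizing object against nearby stability conditions (Theorem~\ref{thm-volume}~(ii)).
\end{para}

\begin{para}
One might hope for all semistable bundles in (iii). This is false on $\bP^3$, for every self-dual stability condition under which a point has non-zero central charge; see \S\ref{eg-sharp}. We do not prove that $M_\alpha(\tau_t)$ is eventually independent of $t$, and we do not claim that bundles are dense in it. Other structure groups are not treated here.
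\end{para}

\section{Stability conditions}

In this section, we fix conventions and prove some general facts about phases and masses.

\begin{para}[Conventions]\label{conv}
We work over $\bC$, and write $\Db(Y)$ for the bounded derived category of a smooth projective variety $Y$. Functors, including the dual $(-)^\vee$, are derived. \emph{Outside codimension two} means on the complement of a closed subset of codimension at least two.

Stability conditions $\sigma=(Z,\cP)$ have the support property with respect to a specified lattice. If $E$ has Harder--Narasimhan (HN) factors $E_k$, their phases are called the \emph{phases of $E$}, the extreme ones are $\phi^\pm(E)$, and the \emph{mass} is $m(E)=\sum_k|Z(E_k)|$. Mass is additive on direct sums and subadditive on triangles \cite[Proposition~3.3]{Ike}. Put $\dist(\sigma,\sigma')=\sup_{E\neq0,\pm}|\phi^\pm_\sigma(E)-\phi^\pm_{\sigma'}(E)|$.

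We use the following facts from \cite[\S\S6--8]{Bri} and \cite{Bay}. We have $\dist(\sigma,\sigma')\leq\eta$ if and only if $\cP(\theta)\subset\cP'([\theta-\eta,\theta+\eta])$ for all $\theta$. If $Z=Z'$ and $\dist(\sigma,\sigma')<1$, then $\sigma=\sigma'$. If $\eta<1/8$ and $|Z'-Z|<\sin(\pi\eta)|Z|$ on $\sigma$-semistable objects, then $Z'$ lifts to a stability condition within distance $\eta$ of $\sigma$. In particular, a continuous lift of a smooth family of central charges is locally Lipschitz for $\dist$. Finally, $\sup_E|\log(m_\sigma(E)/m_{\sigma'}(E))|$ is finite on connected components and tends to $0$ as $\sigma'\to\sigma$.

We say that $\sigma'$ \emph{induces} $\sigma$ along an exact functor $\Phi$ if $Z=Z'\circ\Phi$ and $\cP(\theta)=\Phi^{-1}\cP'(\theta)$. Phases and masses can then be computed after applying $\Phi$.
\end{para}

\begin{para}[Masses]\label{masses}
Let $E$ have $\sigma$-HN factors $E_k$, of phases $\phi_k$. For $\sigma'$ near $\sigma$, the $\sigma'$-phases of different $E_k$ stay separated, so the $\sigma'$-HN factors of $E$ are those of the $E_k$ taken together. Therefore
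\begin{equation}\label{eq-local}
\sum_k|Z'(E_k)|\leq m_{\sigma'}(E)\leq\frac{\sum_k|Z'(E_k)|}{\cos(\pi\dist(\sigma,\sigma'))}\ .
\end{equation}
For the same reason, the sum $\sum_k\chi(\phi_k)Z(E_k)$ over the HN factors varies continuously when $\sigma$ and the continuous function $\chi$ vary continuously.

Next, let $E'\to E\to E''$ be a triangle with $\phi^-(E')\geq\theta-\eta$ and $\phi^+(E'')\leq\theta+\eta$, where $\eta<1/2$. The HN factors of $E$ are those of $E'$ above $\theta+\eta$, those of $E''$ below $\theta-\eta$, and those of an extension of all the remaining ones, which lies in $\cP([\theta-\eta,\theta+\eta])$. Hence
\begin{equation}\label{eq-cut}
m(E')+m(E'')\leq m(E)/\cos(\pi\eta)\ .
\end{equation}
\end{para}

\begin{lemma}\label{lem-average}
Let $\sigma_0,\sigma_1$ be stability conditions with respect to the same lattice, with $\dist(\sigma_0,\sigma_1)\leq\eta\leq1/20$. Then $Z_\lambda=(1-\lambda)Z_0+\lambda Z_1$, $0\leq\lambda\leq1$, lifts to a path $\sigma_\lambda$ starting at $\sigma_0$, and $\dist(\sigma_0,\sigma_\lambda)\leq\eta$.
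\end{lemma}

\begin{proof}
We first show that a lift with $\dist(\sigma_0,\sigma_\lambda)\leq1/10$ has $\dist(\sigma_0,\sigma_\lambda)\leq\eta$. Let $E\in\cP_0(\theta)$, and take the triangle $F\to E\to G$ where $F$ is the first $\sigma_\lambda$-HN factor. For both $\sigma_0$ and $\sigma_1$, the phases of $F$ and $G$ are within $1/4$ of $\theta$. The triangle $G[-1]\to F\to E$ then shows that those of $F$ lie in $[\theta-1/4,\theta+\eta]$. So $Z_0(F)$, $Z_1(F)$, and hence $Z_\lambda(F)$, lie in the corresponding convex sector, giving $\phi^+_{\sigma_\lambda}(E)\leq\theta+\eta$. The last HN factor is treated symmetrically.

By continuity, the bound $\eta$ holds on any interval starting at $0$ on which the lift exists. On such an interval, a $\sigma_\lambda$-semistable object $F$ satisfies
\[
|Z_\lambda(F)|\geq\cos(2\pi\eta)\bigl((1-\lambda)m_{\sigma_0}(F)+\lambda m_{\sigma_1}(F)\bigr)\geq c\,\|[F]\|\ ,
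\]
with $c>0$ independent of $\lambda$. So the lift can always be extended by a step of fixed length.
\end{proof}

\begin{lemma}\label{lem-twist}
Fix a smooth projective variety $Y$, an ample line bundle $\cO(1)$, and a bounded family of sheaves $V$. There is a constant $c$ with the following property. If tensoring with $\cO(1)$ changes $\phi^\pm_\sigma$ by at most $\eta$, then $\phi^-_\sigma(G\otimes V)\geq\phi^-_\sigma(G)-c\eta$ for all $G$. If $V$ is locally free, then also $\phi^+_\sigma(G\otimes V)\leq\phi^+_\sigma(G)+c\eta$.
\end{lemma}

\begin{proof}
Resolve $V$ by sums of line bundles $\cO(-k)$, and keep the terms in degrees $[-\dim Y,0]$. The integers $k$ can be bounded over the family. Since $\operatorname{Ext}^{\dim Y+1}$ vanishes between sheaves, $V$ is a direct summand of this complex. So $G\otimes V$ is a summand of an iterated extension of objects $G(-k)[j]$ with $j\geq0$. For the second bound, dualize a resolution of $V^\vee$.
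\end{proof}

\section{Powers of an elliptic curve}

In this section, we study complexes of small mass on $A=C^n$, where $C$ is a fixed elliptic curve.

\begin{para}[Background]\label{background}
Let $H_j$ be the class of a fibre of the $j$-th projection $A\to C$. We use the lattice given by the numbers $c_J(G)=\int\ch(G)\prod_{j\notin J}H_j$ for $J\subset\{1,\dots,n\}$, so that $c_\varnothing=\rk$. For $x=(x_1,\dots,x_n)$ with $\im x_j>0$, set
\[
z_x(G)=\int_A\ch(G)\prod_j(H_j+x_j)=\sum_Jc_J(G)\prod_{j\in J}x_j\ .
\]
Up to a scalar, this is $\int e^{-\sum w_jH_j}\ch(G)$ with $w_j=-1/x_j$. We need the following results from \cite{Li}.
\begin{enumerate}[label=(\alph*)]
\item For every stability condition on $A$, the skyscraper sheaves are stable of the same phase. This phase and the central charge determine the stability condition. See \cite[Theorem~5.1]{Li}, which is due to \cite{FLZ,LMPSZ}.
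\item There is a stability condition with central charge $z_{(i,\dots,i)}$. See \cite[Theorem~5.2]{Li}, which is due to \cite{Liu,LMPSZ}.
\item Let $[\ell]\colon A\to A$ multiply the factors by positive integers $\ell_1,\dots,\ell_n$. Every stability condition induces one along $[\ell]_*$ and one along $[\ell]^*$. This is \cite[Lemma~5.3]{Li}, whose proof does not use that the $\ell_j$ are equal.
\item For every stability condition, if $G\in\cP(\theta)$ and $B$ is a fibre of a projection $A\to C$, then $G\otimes\cO_B\in\cP([\theta,\theta+1])$. The upper bound is the Claim in the proof of \cite[Lemma~2.3]{Li}. The lower bound follows by applying it to the dual stability condition, since $\cO_B^\vee\simeq\cO_B[-1]$.
\end{enumerate}
Note that autoequivalences of $\Db(C)$, acting on one factor of $A$, preserve our lattice.
\end{para}

\begin{para}[The family $\sigma_x$]\label{family}
The set of $x$ for which $z_x$ is a central charge is open and non-empty. It is preserved by $w_j\mapsto\ell^{\pm2}w_j$, by (c), and by $w_j\mapsto w_j\pm1$, by tensoring with line bundles. All orbits of the resulting group are dense, so every $x$ occurs. By (a), we obtain a unique continuous family $\sigma_x$ with central charge $z_x$ in which points have phase $\sum_j\arg(x_j)/\pi$. Writing $x/\ell^2=(x_j/\ell_j^2)_j$, uniqueness gives
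\begin{equation}\label{eq-isogeny}
\phi^\pm_{x/\ell^2}(G)=\phi^\pm_x([\ell]_*G)\ ,\qquad m_{x/\ell^2}(G)=m_x([\ell]_*G)/\deg[\ell]\ .
\end{equation}

We use the subscript $t>0$ for $x=(i/t,\dots,i/t)$. By uniqueness again, $\phi_t^\pm(G^\vee)=-\phi_t^\mp(G)$. The sheaf $\cO_A$ is a Fourier--Mukai transform of a point, so it is always stable by (a). Its $\sigma_t$-phase is $0$ by duality, and so is its $\sigma_x$-phase for all $x$, since $z_x(\cO_A)=1$.

Taking $\ell_j=\lfloor\sqrt t\rfloor$ in \eqref{eq-isogeny}, we find a neighbourhood $\Omega$ of $(i,\dots,i)$ and a constant $c$ such that for large $t$ and $\xi,\xi'\in\Omega$,
\begin{equation}\label{eq-lipschitz}
\dist(\sigma_{\xi/t},\sigma_{\xi'/t})\leq\min(c|\xi-\xi'|,1/8)\ ,\qquad m_{\xi/t}\leq2m_t\ .
\end{equation}
Tensoring with a fixed line bundle of class $\sum k_jH_j$ translates $w$, and so moves $\xi=tx$ by $O(1/t)$. After shrinking $\Omega$, it therefore changes $\phi^\pm_{\xi/t}$ by $O(1/t)$, uniformly in $\xi$ and in the object. By Lemma~\ref{lem-twist}, sheaves in a bounded family have $\sigma_{\xi/t}$-phases at least $-O(1/t)$, and vector bundles in a bounded family have $\sigma_{\xi/t}$-phases $O(1/t)$.
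\end{para}

\begin{lemma}\label{lem-convex}
For $G\in\Db(A)$, the function $x\mapsto m_x(G)$ is differentiable. It is convex and non-decreasing in each $\im x_j$. More precisely, write $x_j=p+iq$, let $z_k$ be the central charges of the $\sigma_x$-HN factors of $G$, and let $\beta_k=z_k^{-1}\,\partial z_k/\partial x_j$. Then
\begin{equation}\label{eq-derivative}
\partial_pm_x(G)=\sum_k|z_k|\re\beta_k\ ,\qquad\partial_qm_x(G)\geq q\sum_k|z_k|\,|\beta_k|^2\ .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq-local}, near the given point, $m_x(G)$ is bounded below by $\sum|z_k|$ and agrees with it to first order. Each $|z_k|$ is convex in $x_j$, as $z_k$ is affine in $x_j$. This proves differentiability, convexity, the first formula, and $\partial_qm_x(G)=-\sum|z_k|\im\beta_k$. It remains to show that $q|\beta|^2\leq-\im\beta$ when $G$ is semistable, say of phase $\theta$. This is a form of Liu's quadratic inequality \cite{Liu}, which we deduce from \S\ref{background}~(d).

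Write $z_x(G)=a+bx_j$, and let $S$ be a stable bundle on $C$ of slope $\nu\in\mathbb Q\setminus\{0\}$. An autoequivalence of the $j$-th factor taking a point to $S$ conjugates $(-)\otimes\cO_B[-1]$ into $\mathrm{RHom}_C(S,-)\boxtimes S$. So $\mathrm{RHom}_C(S,G)\boxtimes S$ has phases in $[\theta-1,\theta]$. Its central charge is $(\rk S)^2(b-\nu a)(1+\nu x_j)$, whence
\[
\im\frac{(b-\nu a)(1+\nu x_j)}{a+bx_j}\leq0\ .
\]
Dividing by $\nu^2$ and setting $v=p+1/\nu$, this reads $\im(\beta(v+iq)^2)\leq q$. By density it holds for all real $v$. So the quadratic $v^2\im\beta+2vq\re\beta-q^2\im\beta-q$ has non-positive discriminant, which is the required inequality.
\end{proof}

\begin{theorem}\label{thm-excess}
For $G\in\Db(A)$, let $\rho(G)=\sum_k\rk\cH^k(G)$, and define the \emph{excess} $e_t(G)=m_t(G)-\rho(G)$.
\begin{enumerate}
\item For $u\geq t$, we have $0\leq u\,e_u(G)\leq n\,t\,e_t(G)$.
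\item If $e_t(G)<1/t$ for some $t$, then all $\cH^k(G)$ are locally free outside codimension two.
\item If $G$ is a vector bundle outside codimension two, then $e_t(G)=O(t^{-2})$ as $t\to\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\cL=\cO_C(3\cdot0)^{\boxtimes n}$. The bundles $\cL^k$, $1\leq k\leq n+1$, classically generate $\Db(A)$ \cite[Theorem~4]{Orl}, so the structure sheaf of the diagonal is obtained from their external products by finitely many shifts, cones and summands. Viewing these as kernels and using subadditivity, we get $m_x(G)\leq c_x\sum_k\dim\mathrm H^\bullet(G\otimes\cL^k)$, with $c_x$ independent of $G$. By \eqref{eq-isogeny},
\begin{equation}\label{eq-upper}
m_{x/\ell^2}(G)\leq\frac{c_x}{\deg[\ell]}\sum_{k=1}^{n+1}\dim\mathrm H^\bullet(G\otimes[\ell]^*\cL^k)\ .
\end{equation}
Taking all $\ell_j$ equal and using monotonicity, we see that
\begin{equation}\label{eq-codim}
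m_t(Q)=O(t^{-a})\quad\text{if $Q$ is supported in codimension at least $a$.}
\end{equation}
We also recall that two complexes which are isomorphic on an open set are joined by a roof whose cones are supported on the complement.

(i) Generically, $G$ is a sum of $\rho(G)$ shifts of $\cO_A$. By \eqref{eq-codim}, $m_t(G)\to\rho(G)$, so $e_t(G)\geq0$ by monotonicity. For small $y>0$, convexity in each variable bounds $m_u(G)$ by a weighted average of the masses at the vertices of the box $x\in(i[y,1/t])^n$. As $y\to0$, the weight of the vertex $(iy,\dots,iy)$ tends to $(1-t/u)^n$, and the mass there tends to $\rho(G)$. At the other vertices the mass is at most $m_t(G)$. Thus
\[
e_u(G)\leq\bigl(1-(1-t/u)^n\bigr)e_t(G)\leq(nt/u)\,e_t(G)\ .
\]

(ii) Suppose that some $\cH^k(G)$ has torsion along a prime divisor. This divisor has positive degree on the $j$-th factor for some $j$. Let $A\to C^{n-1}$ forget that factor. Let $G'$ be the direct sum of the torsion parts and the torsion-free quotients of all $\cH^k(G)$, each placed in degree $k$. The generic fibre is a smooth curve, so $G$ and $G'$ are isomorphic on it, and hence over a dense open subset of $C^{n-1}$.

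Let $x(\ell)$ have $j$-th entry $i/t$ and all other entries $i/(t\ell^2)$. If $Q$ is supported over a proper closed subset of $C^{n-1}$, then by pushing forward to $C^{n-1}$, the sum in \eqref{eq-upper} is $O(\ell^{2(n-2)})$. So $m_{x(\ell)}(Q)\to0$ as $\ell\to\infty$. Summing over the sheaves $T$ that make up $G'$, we obtain
\[
m_t(G)\geq\lim_\ell m_{x(\ell)}(G)=\lim_\ell m_{x(\ell)}(G')\geq\sum_T\bigl|\rk T+i\,c_{\{j\}}(T)/t\bigr|\geq\rho(G)+1/t\ ,
\]
a contradiction. So each $\cH^k(G)$ is free at all points of codimension one.

(iii) By \eqref{eq-codim}, we may assume that $G$ is a sheaf. Let $G^*$ be its underived dual. In the triangle $Q\to G\to(G^*)^\vee$, the object $Q$ is supported in codimension at least two. By \S\ref{family}, there is $c$ with $\phi^-_t(G)\geq-c/t$ and $\phi^+_t((G^*)^\vee)\leq c/t$. Thus $G$ and $Q$ have the same HN factors above $c/t$, and these have total mass $O(t^{-2})$. The other factors of $G$ have phases $O(1/t)$. Hence $m_t(G)\leq\re z_t(G)+O(t^{-2})=\rk G+O(t^{-2})$.
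\end{proof}

\begin{lemma}\label{lem-rigid}
Let $G_1,\dots,G_l\in\Db(A)$ have total class $v$, and suppose that
\[
\sum_km_t(G_k)\leq\rk v+\delta\ ,\qquad t^{-2}\leq\delta<t^{-1}\ .
\]
Then outside codimension two, the cohomology sheaves of each $G=G_k$ are locally free and vanish in odd degrees. Moreover, with constants depending only on $v$,
\[
t^{-1}\sum_jc_{\{j\}}(G)=O(\sqrt\delta)\ ,\qquad t^{-|J|}c_J(G)=O(\delta)\quad\text{for }|J|\geq2\ .
\]
\end{lemma}

\begin{proof}
We have $\rk G_k\leq\rho(G_k)\leq m_t(G_k)$ and $\delta<1$. So $\rk G_k=\rho(G_k)$ and $\sum_ke_t(G_k)\leq\delta$, and the first claim follows from Theorem~\ref{thm-excess}~(ii).

Use the coordinates $\xi=tx$, in which \eqref{eq-derivative} keeps its form. On the cube $\xi\in(i(0,1])^n$, monotonicity gives $\re z_x(G_k)\leq m_x(G_k)\leq\rk G_k+e_t(G_k)$, while $\sum_k\re z_x(G_k)=\rk v+O(t^{-2})$. Writing $z$ and $m$ for the central charge and mass of $G$ as functions of $\xi$, we deduce that on this cube,
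\begin{equation}\label{eq-cube}
\re z=\rk G+O(\delta)\ ,\qquad D:=m-\re z=O(\delta)\ .
\end{equation}
Since $z$ is affine in each variable, it follows that $\re(i\partial_jz)$ and $\re(\partial_j\partial_{j'}z)$ are $O(\delta)$ on the cube, where $\partial_j=\partial/\partial\xi_j$.

Suppose $n\geq2$. We extend the bound on $D$ off the cube. Fix $\xi_2,\dots,\xi_n\in i(0,1]$, write $\xi_1=p+iq$, and let $z_k,\beta_k$ refer to the HN factors of $G$ at $\xi$. Using $\bigl||z_k|-z_k\bigr|^2=2|z_k|(|z_k|-\re z_k)$ and \eqref{eq-derivative},
\[
|\partial_pD|=\Bigl|\sum_k\re\bigl(\beta_k(|z_k|-z_k)\bigr)\Bigr|\leq\sum_k\Bigl(q|z_k||\beta_k|^2+\frac{|z_k|-\re z_k}{2q}\Bigr)\leq\partial_qm+\frac D{2q}\ .
\]
Along the two segments $\xi_1=\pm\lambda+i(1-\lambda)$, $0\leq\lambda\leq1/2$, this gives
\[
dD/d\lambda=\pm\partial_pD-\partial_qD\leq\re(i\partial_1z)+D\ .
\]
As $\partial_1z$ does not depend on $\xi_1$, the first term on the right is $O(\delta)$. By Gr\"onwall's inequality, $D=O(\delta)$ at $\xi_1=(\pm1+i)/2$.

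At either of these values of $\xi_1$, monotonicity in $\im\xi_2$ gives
\[
\re z|_{\xi_2=i}+O(\delta)\geq m|_{\xi_2=i}\geq m|_{\xi_2=i/2}\geq\re z|_{\xi_2=i/2}\ .
\]
So the affine function $\xi_1\mapsto\re(i\partial_2z)$ is at least $-O(\delta)$ at both points. It is $O(\delta)$ at their midpoint $i/2$, so its slope $\re(i\partial_1\partial_2z)$ is $O(\delta)$. We conclude that $\partial_1\partial_2z=O(\delta)$ on the cube. Its coefficients are the numbers $t^{-|J|}c_J(G)$ with $J\supset\{1,2\}$, so these are $O(\delta)$. The same applies to every pair of indices.

Finally, $z_t(G)=\rk G+(i/t)\sum_jc_{\{j\}}(G)+O(\delta)$ has modulus at most $\rk G+\delta$, which gives the remaining estimate.
\end{proof}

\section{Self-dual stability conditions}

In this section, we construct $\tau_t$ on a connected smooth projective variety $X$ of dimension $n\geq1$, and compare it with $\sigma_t$ on $A=C^n$.

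\begin{para}[Dualities]\label{duality}
As in \cite[\S4.1]{Bu}, choose an involution $I$ of $X$, a line bundle $L$, an integer $s$, and an isomorphism $\varepsilon\colon L\to I^*L$ with $I^*\varepsilon\circ\varepsilon=\mathrm{id}$. These define the duality $\bD F=(I^*F)^\vee\otimes L[s]$, and $\varepsilon$ identifies $\bD^2$ with the identity. The orthogonal and symplectic cases are $(\mathrm{id},\cO_X,0,\pm1)$. The dual $\sigma^\vee$ of $\sigma=(Z,\cP)$ has central charge $\overline{Z\circ\bD}$ and slices $\bD\cP(-\theta)$, and $\sigma$ is \emph{self-dual} if $\sigma=\sigma^\vee$.

If $(Z,\cP)$ is self-dual for $s=0$, then $(i^{-s}Z,\cP(\,\cdot+s/2))$ is self-dual for general $s$. We therefore assume $s=0$ in this section and the next.

On $X$, we use the numerical Grothendieck group as the lattice. A stability condition has a \emph{mass--Hom bound} if for every $G$ there is $c$ with $\dim\Hom(G,F)\leq c\,m(F)$ for all $F$. By \S\ref{conv}, this depends only on its connected component.
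\end{para}

\begin{para}[Li's stability conditions]\label{li}
Fix an ample line bundle $H$ with $I^*H\simeq H$. After replacing $H$ by a power, the complete linear system of $\cO_X(1)=H^{\otimes2}$ gives an embedding $\iota\colon X\to\bP^N$. The double cover $C\to\bP^1$ gives finite flat maps $\pi_k\colon C^k\to\operatorname{Sym}^k\bP^1=\bP^k$, and $\pi_k^*\cO(1)$ has class $2\sum H_j$.

By \cite[Theorems~6.3 and~6.5]{Li} and \cite[Theorems~5.6 and~6.2]{LLL}, $\sigma_t$ induces a stability condition on $\bP^k$ along $\pi_k^*$, and for $t\gg0$ this induces a stability condition $\sigma_t^X$ on $X$ along $\iota_*$. The latter has a mass--Hom bound \cite[Theorem~1.3]{LLL}, and so has the support property for the full numerical lattice \cite[Theorem~2.1]{Che}. On $\bP^k$, the stability condition is invariant under $\mathrm{PGL}_{k+1}$ \cite[Theorem~3.5.1]{Pol}, and $\phi^+$ and $-\phi^-$ are upper semicontinuous in families of complexes, by \cite[Theorem~1.1 and Remark~1.2]{LLL} and \cite[Lemma~20.4]{BLM}. Since $I$ extends to $\bP^N$, it preserves $\sigma_t^X$. By \S\ref{family}, Lemma~\ref{lem-twist} applies on $\bP^k$ and on $X$ with $\eta=O(1/t)$.

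We rotate all these stability conditions, including those on $C^k$, so that points have phase $n/2$. For $\gamma\in\mathrm H^{2\bullet}(X;\mathbb Q)$ with constant term $1$, define numbers $b_k^\gamma(F)$, independent of $t$, by
\[
Z_t^\gamma(F)=\frac{n!}{H^n}\Bigl(\frac it\Bigr)^n\int_Xe^{-itH}\ch(F)\,\gamma=\sum_{k=0}^nb_k^\gamma(F)\Bigl(\frac it\Bigr)^k\ .
\]
Thus $b_0^\gamma=\rk$. Put $\gamma(k)=\td(X)\bigl((1-e^{-2H})/2H\bigr)^{k+1}$. By Riemann--Roch, after a positive rescaling, $\sigma_t^X$ has central charge $Z_t^{\gamma(N)}$.

Embed $\bP^{k-1}$ in $\bP^k$ by adding to a divisor a fixed point of $\bP^1$ which is not a branch point. Let $f\colon X\to\bP^n\subset\bP^N$ be a general linear projection. It is finite and flat of degree $d=2^nH^n$. Define functors $\Db(X)\to\Db(A)$ by
\[
\Psi F=\pi_n^*f_*F\ ,\qquad\Phi F=\Psi F\oplus(\Psi\bD F)^\vee\ .
\]
Riemann--Roch gives $z_t(\Psi F)=d\,Z_t^{\gamma(n)}(F)$, and Grothendieck duality gives
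\begin{equation}\label{eq-duality}
(\Psi\bD F)^\vee\simeq\Psi(I^*F\otimes L^{-1}\otimes\omega_f)\ .
\end{equation}
So $\Psi$ and $\Phi$ are exact on sheaves, take vector bundles to vector bundles, and preserve dimensions of supports. Also, $\rk\Phi F=2d\rk F$.
\end{para}

\begin{theorem}\label{thm-exist}
For $t\gg0$, there is a continuous family of self-dual stability conditions $\tau_t$ on $X$ with mass--Hom bounds, whose central charge is $Z_t=Z_t^\gamma$ for a fixed class $\gamma$. Uniformly in $0\neq F\in\Db(X)$, we have
\begin{equation}\label{eq-phases}
\phi^\pm_{\tau_t}(F)=\phi^\pm_t(\Phi F)+O(1/t)\ .
\end{equation}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem-compare} below, up to $O(1/t)$, the extreme phases of $F$ for $\sigma^X_t$ are those of $\Psi F$. Hence its extreme phases for $(\sigma_t^X)^\vee$ are, up to $O(1/t)$, those of $(\Psi\bD F)^\vee$. These agree up to $O(1/t)$, by \eqref{eq-duality}, the $I$-invariance of $\sigma_t^X$, and Lemma~\ref{lem-twist} applied to $L^{-1}\otimes\omega_f$ and its inverse. Thus $\dist(\sigma_t^X,(\sigma_t^X)^\vee)=O(1/t)$.

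Let $\tau_t$ be the midpoint given by Lemma~\ref{lem-average}. It satisfies \eqref{eq-phases} and has a mass--Hom bound. Its central charge is
\begin{equation}\label{eq-charge}
Z_t(F)=\tfrac12\Bigl(Z_t^{\gamma(N)}(F)+\overline{Z_t^{\gamma(N)}(\bD F)}\Bigr)=Z_t^\gamma(F)\ ,
\end{equation}
where $\gamma=\frac12(\gamma(N)+e^{-c_1(L)}I^*\gamma(N)^\vee)$, and $\vee$ acts on $\mathrm H^{2k}$ by $(-1)^k$. Now $\tau_t$ and $\tau_t^\vee$ have the same central charge and are at distance $O(1/t)$, so they are equal. Similarly, for $u$ near $t$, the small deformation of $\tau_t$ with central charge $Z_u$ is at distance less than $1$ from $\tau_u$, so it equals $\tau_u$. This proves continuity.
\end{proof}

\begin{lemma}\label{lem-compare}
Uniformly in $0\neq F\in\Db(X)$, we have $\phi^\pm_{\sigma_t^X}(F)=\phi^\pm_t(\Psi F)+O(1/t)$.
\end{lemma}

\begin{proof}
We drop subscripts, and note that $\phi^\pm(\Psi F)=\phi^\pm(f_*F)$.

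First, consider a fibre $B\simeq C^{k-1}$ of a projection $C^k\to C$. By \S\ref{background}~(d), tensoring with $\cO_B$ does not lower $\phi^-$. This is the hypothesis of \cite[Corollary~2.2.2]{Pol}, which says that $\sigma_t$ induces a stability condition along push-forward from $B$. By \S\ref{background}~(a), it is $\sigma_t$ up to scale. So this push-forward preserves phases.

The preimage of $\bP^{k-1}$ under $\pi_k$ is a sum of $2k$ such fibres, each mapping to $\bP^{k-1}$ by $\pi_{k-1}$. Let $M\in\Db(\bP^{k-1})$. By flat base change, the pull-back to $C^k$ of its push-forward to $\bP^k$ is an iterated extension of push-forwards of $\pi_{k-1}^*M$ from these fibres, twisted by fixed line bundles with classes in the span of the $H_j$. Iterating, for $j\colon\bP^n\to\bP^N$ and $M\in\Db(\bP^n)$, we get
\[
\phi^+(j_*M)\leq\phi^+(M)+O(1/t)\ ,\qquad\phi^-(j_*M)\geq\phi^-(M)-O(1/t)\ .
\]

Second, scaling the coordinates that vanish on $\bP^n$ by $\lambda\in\mathbb A^1$ gives finite maps $\iota_\lambda\colon X\to\bP^N$, with $\iota_0=jf$. In the family $\iota_{\lambda*}F$, the members with $\lambda\neq0$ are $\mathrm{PGL}_{N+1}$-translates of $\iota_*F$. By semicontinuity,
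\begin{equation}\label{eq-oneside}
\phi^+(F)\leq\phi^+(f_*F)+O(1/t)\ ,\qquad\phi^-(F)\geq\phi^-(f_*F)-O(1/t)\ .
\end{equation}

For the opposite inequalities, let $M$ be the first HN factor of $f_*F$. Adjunction gives a non-zero map $f^*M\to F$. By \eqref{eq-oneside} for $f^*M$, and Lemma~\ref{lem-twist},
\[
\phi^+(F)\geq\phi^-(f^*M)\geq\phi^-(M\otimes f_*\cO_X)-O(1/t)\geq\phi^+(f_*F)-O(1/t)\ .
\]
If $M$ is instead the last HN factor, argue in the same way with the non-zero map $F\to f^!M$ and $f_*f^!M\simeq M\otimes(f_*\cO_X)^\vee$.
\end{proof}

\section{Large volume}

In this section, we prove the following comparison. We write $\deg=b_1^\gamma$ and $\mu=\deg/\rk$. This is an increasing affine function of the usual $H$-slope, so it defines the usual slope stability.

\begin{theorem}\label{thm-volume}
Let $\tau_t$ be as in Theorem~\ref{thm-exist}.
\begin{enumerate}
\item For each class $\alpha$ of positive rank, there is $t_0$ such that for $t\geq t_0$, every $\tau_t$-semistable complex of class $\alpha$ with phase in $(-1,1)$ is a slope semistable vector bundle outside codimension two.
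\item For each bounded family of slope stable vector bundles, there is $t_0$ such that for $t\geq t_0$, all its members are $\tau_t$-stable with phase in $(-1,1)$.
\end{enumerate}
\end{theorem}

Both parts use the next lemma.

\begin{lemma}\label{lem-pieces}
For each class $\alpha$ of rank $r>0$, there is $c_0>0$ with the following property. Let $E$ have class $\alpha$, and suppose that
\[
m_t(\Phi E)\leq2dr+\delta\ ,\qquad t^{-2}\leq\delta\leq c_0/t\ .
\]
Let $E$ be filtered with successive factors $F_1,F_2,F_3$, possibly zero, such that the $\tau_t$-phases of each factor are at least those of the later ones. Then outside codimension two, the sheaves $\cH^j(F_k)$ are locally free, vanish for odd $j$, and are the factors of a filtration of $\cH^j(E)$. With constants depending only on $\alpha$,
\begin{equation}\label{eq-linear}
Z_t(F_k)=\rk F_k+\frac it\deg F_k+O(\delta)=\rk F_k+O(\sqrt\delta)\ .
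\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq-phases}, we may apply \eqref{eq-cut} twice with $\eta=O(1/t)$, giving $\sum_km_t(\Phi F_k)\leq2dr+O(\delta)$. If $c_0$ is small, Lemma~\ref{lem-rigid} applies to the six objects $\Psi F_k$ and $(\Psi\bD F_k)^\vee$. So the $\cH^j(F_k)$ have no torsion along divisors, and have rank zero for odd $j$. Together with the long exact cohomology sequences, this gives the first claim.

The same lemma shows that for $F=F_k$ or $\bD F_k$, the number $t^{-j}b_j^{\gamma(n)}(F)$ is $O(1)$ for $j=0$, is $O(\sqrt\delta)$ for $j=1$, and is $O(\delta)$ for $j\geq2$. As $\gamma(N)/\gamma(n)$ is a polynomial in $H$, each $b_j^{\gamma(N)}$ is a fixed linear combination of the $b_{j'}^{\gamma(n)}$ with $j'\leq j$. Since $t^{-1}\leq\sqrt\delta$, it satisfies the same estimates. Now use \eqref{eq-charge}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-volume}]
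(i) Let $r=\rk\alpha$. Choose $\eta>0$ such that any slope of a class of rank between $1$ and $r$ either equals $\mu(\alpha)$ or differs from it by more than $3\eta$. Let $E$ be as in the statement, with $t$ large in terms of $\alpha$. We follow its HN filtration for $\tau_u$ as $u$ increases from $t$ to infinity.

The $\tau_t$-phase of $E$ is $\mu(\alpha)/(\pi t)+O(t^{-2})$. By \eqref{eq-phases}, the phases of $\Phi E$ are $O(1/t)$, so
\[
m_t(\Phi E)\leq(1+O(t^{-2}))\re z_t(\Phi E)=2dr+O(t^{-2})\ .
\]
Hence $\rho(\Phi E)=2dr$. By Theorem~\ref{thm-excess}~(i), there is $c\geq1$, depending only on $\alpha$, such that
\[
m_u(\Phi E)\leq2dr+\delta\quad\text{for all }u\geq t\ ,\qquad\text{where }\delta=c/(tu)\ .
\]
As $u\delta=c/t$ is small, Lemma~\ref{lem-pieces} applies at every $u\geq t$.

Cut the $\tau_u$-HN filtration of $E$ at the phases $\theta_j(u)=(\mu(\alpha)+j\eta)/(\pi u)$, $j=1,2$. Let $F_1$ be the part above $\theta_2$, let $F_2$ be the part in $(\theta_1,\theta_2]$, and let $F_3$ be the rest. Their ranks lie between $0$ and $r$. If $\rk F_2>0$, then by \eqref{eq-linear}, $\mu(F_2)-\mu(\alpha)$ is within $O(1/t)$ of $[\eta,2\eta]$, contrary to the choice of $\eta$. So $F_2$ vanishes outside codimension two, and $Z_u(F_2)=O(\delta)$. Its phases lie in a short interval, so its mass is also $O(\delta)$.

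Choose a continuous function $\chi\colon\mathbb R\to[0,1]$ which is $0$ on $(-\infty,\eta]$ and $1$ on $[2\eta,\infty)$. Summing over the $\tau_u$-HN factors $E_k$ of $E$, with phases $\phi_k$, put
\[
g(u)=\sum_k\chi\bigl(\pi u\phi_k-\mu(\alpha)\bigr)Z_u(E_k)=Z_u(F_1)+O(\delta)=\rk F_1+O(1/t)\ .
\]
This function is continuous by \S\ref{masses}, is always close to an integer, and vanishes at $u=t$. Hence $\rk F_1=0$, so that $F_1$ is generically zero, for every $u\geq t$.

Now keep $t$ and $E$ fixed. For $S\in\Db(X)$, let $S_>\to S\to S_\leq$ be its $\tau_u$-truncation at $\theta_2(u)$. Every map $S_>\to E$ factors through $F_1$. Therefore:
\begin{itemize}
\item[$(*)$] If $S_\leq$ is generically zero for some $u\geq t$, every map $S\to E$ is generically zero.
\end{itemize}
For $S=\cO_X(-k)[j]$ with $j>0$, we have $S_\leq=0$ for large $u$. Taking $k\gg0$, we see that $\cH^{-j}(E)$ is generically zero. The same reasoning applies to $\bD E$, which is $\tau_t$-semistable of class $\bD\alpha$. So $E$ is generically in degree $0$, and by Lemma~\ref{lem-pieces}, it is a vector bundle outside codimension two.

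Suppose that this bundle has a slope stable subsheaf of slope greater than $\mu(\alpha)$, hence greater than $\mu(\alpha)+3\eta$. Extend it to a subsheaf of $\cH^0(E)$, and pull this back to the standard truncation of $E$ in degrees $\leq0$. We obtain a complex $S$ in degrees $\leq0$ and a map $S\to E$ which is the given inclusion outside codimension two. Let $u\to\infty$, now allowing constants to depend on $S$. By \S\ref{family} and \eqref{eq-phases}, $\phi^-_{\tau_u}(S)\geq-O(1/u)$. By Theorem~\ref{thm-excess}~(iii), Lemma~\ref{lem-pieces} applies to $S$ with $\delta=O(u^{-2})$. So $S_\leq$ is a quotient bundle of $S$ outside codimension two. If it had positive rank, then stability of $S$ and \eqref{eq-linear} would give
\[
\mu(\alpha)+3\eta<\mu(S)\leq\mu(S_\leq)\leq\mu(\alpha)+2\eta+O(1/u)\ .
\]
Thus $S_\leq$ is generically zero for large $u$, contradicting $(*)$.

(ii) All constants are now uniform over the family. Let $E$ be a member. By \S\ref{family}, $\Phi E$ has $\sigma_{\xi/t}$-phases $O(1/t)$ for $\xi\in\Omega$. So the $\tau_t$-phases of $E$ are $O(1/t)$, and Lemma~\ref{lem-pieces} applies with $\delta=O(t^{-2})$. If $E$ is not $\tau_t$-stable, there is a triangle $F_1\to E\to F_2$ of non-zero objects with phases $O(1/t)$, such that $\phi^-(F_1)\geq\phi^+(F_2)$.

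We claim that both $F_k$ have non-zero rank. By \eqref{eq-lipschitz}, the $\sigma_{\xi/t}$-phases of $\Phi F_k$ lie in $[-1/4,1/4]$. The triangle $\Phi F_2[-1]\to\Phi F_1\to\Phi E$ then shows that $\phi^+_{\xi/t}(\Phi F_1)\leq O(1/t)$. Put $M=m_t(\Phi F_1)>0$, and consider the polynomial $P(\zeta)=z_{(\zeta/t,\dots,\zeta/t)}(\Phi F_1)$, of degree at most $n$. We have $\im P\leq O(M/t)$ on a fixed disc centred at $i$, and $\im P(i)\geq-O(M/t)$. By the Borel--Carath\'eodory inequality, $P-P(i)$ is $O(M/t)$ on a smaller disc, and so are its coefficients. As $|P(i)|\geq M/2$, we get $2d\rk F_1=P(0)\neq0$ for large $t$. The argument for $F_2$ is symmetric, using $\phi^-_{\xi/t}(\Phi F_2)\geq-O(1/t)$.

By Lemma~\ref{lem-pieces}, our triangle is therefore a short exact sequence of non-zero vector bundles outside codimension two, and $\mu(F_1)\geq\mu(F_2)-O(1/t)$. Slopes of classes of bounded rank form a discrete set with gaps bounded below, so for large $t$ this contradicts the slope stability of $E$.
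\end{proof}

\section{Orthosymplectic complexes}

In this section, we apply Theorems~\ref{thm-exist} and~\ref{thm-volume} to moduli of self-dual objects.

\begin{para}[Moduli stacks]\label{stacks}
Let $\tau$ be a self-dual stability condition with a mass--Hom bound, and let $\alpha=\bD\alpha$ be a non-zero Chern character. By \cite[Theorem~3.1]{NTT}, which builds on \cite{HLR}, the $\tau$-semistable complexes of phase $0$ in a fixed non-zero numerical class form an open substack of finite type in the stack of complexes, with a projective good moduli space. The same then holds for the open and closed part $\cX^{\mathrm{ss}}_\alpha(\tau)$ with Chern character $\alpha$. Its diagonal is affine, since negative Ext groups vanish between its objects.

The duality acts on this stack, and the stack of \emph{semistable self-dual complexes} is the fixed locus $\cX_\alpha^{\mathrm{sd,ss}}(\tau)=\cX_\alpha^{\mathrm{ss}}(\tau)^{\mathbb Z/2}$ \cite[\S4.3]{Bu}. Its points are pairs $(E,\varphi)$, where $\varphi\colon E\to\bD E$ is an isomorphism with $\bD\varphi=\varphi$.

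We use \cite[Theorem~3.1]{Bu} in the following form. If a finite group acts on a finite type complex stack with affine diagonal and a separated good moduli space $M$, then the fixed locus has a good moduli space finite over $M$.
\end{para}

\begin{para}[Stable bundles]\label{bundles}
Let $s=0$, and let $(E,\varphi)$ be a self-dual vector bundle. For a subsheaf $F$, write $F^*$ for the underived sheaf $\sHom(I^*F,L)$, and call $F$ \emph{isotropic} if the induced map $F\to F^*$ is zero. We call $(E,\varphi)$ \emph{$H$-stable} if $\mu(F)<\mu(E)$ for all non-zero isotropic $F$. For orthogonal and symplectic bundles, this is the usual notion. It is an open condition by the standard Quot scheme argument \cite[Proposition~2.3.1]{HL}, as isotropy is a closed condition.

We recall why such a bundle is an orthogonal sum of pairwise non-isomorphic self-dual bundles, each slope stable as a vector bundle. Take a saturated stable subsheaf $F\subset E$ of maximal slope. It is not isotropic, so $F\to F^*$ is a non-zero map of stable reflexive sheaves with $\mu(F)\geq\mu(E)\geq\mu(F^*)$. It is thus an isomorphism, so $E=F\oplus F^\perp$, and we continue with $F^\perp$. If two summands were isomorphic, the graph of a suitable multiple of the isomorphism would be isotropic of slope $\mu(E)$.
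\end{para}

\begin{theorem}\label{thm-main}
Let $X$ be a connected complex smooth projective variety of positive dimension, let $(I,L,s,\varepsilon)$ be as in \S\ref{duality}, and let $H$ be an ample line bundle with $I^*H\simeq H$. There is a continuous family of self-dual stability conditions $\tau_t$, $t\gg0$, with rational central charge for rational $t$, such that the following holds for every non-zero Chern character $\alpha=\bD\alpha$.
\begin{enumerate}
\item The stack $\cX_\alpha^{\mathrm{sd,ss}}(\tau_t)$ has a projective good moduli space $M_\alpha(\tau_t)$. This also holds for any other self-dual stability condition with a mass--Hom bound.
\end{enumerate}
If $s=0$ and $\rk\alpha>0$, there is $t_0(\alpha)$ such that for every $t\geq t_0(\alpha)$:
\begin{enumerate}[resume]
\item Every complex in $\cX_\alpha^{\mathrm{sd,ss}}(\tau_t)$ is, outside codimension two, a self-dual vector bundle which is slope semistable for $H$.
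\item Every $H$-stable self-dual bundle of class $\alpha$ lies in $\cX_\alpha^{\mathrm{sd,ss}}(\tau_t)$, and the coarse moduli space of these bundles is an open subscheme of $M_\alpha(\tau_t)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $\tau_t$ from Theorem~\ref{thm-exist}, rotated as in \S\ref{duality} if $s\neq0$. By \S\ref{stacks}, the fixed locus has a good moduli space which is finite over a projective scheme, proving (i). Part (ii) follows from Theorem~\ref{thm-volume}~(i).

For (iii), let $\cB$ be the stack of $H$-stable self-dual bundles of class $\alpha$, and decompose each of them as $(E,\varphi)=\bigoplus_k(E_k,\varphi_k)$, as in \S\ref{bundles}. The bundles $E$ are slope semistable, so they form a bounded family, and so do their summands $E_k$ \cite[Theorem~3.3.7 and Lemma~1.7.9]{HL}. By Theorem~\ref{thm-volume}~(ii), all $E_k$ are $\tau_t$-stable for large $t$. Being self-dual, they have phase $0$. Thus $\cB$ is an open substack of $\cX_\alpha^{\mathrm{sd,ss}}(\tau_t)$.

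Each such $E$ is $\tau_t$-polystable, so it is a closed point of $\cX^{\mathrm{ss}}_\alpha(\tau_t)$. Any $\bC$-point in the closure of $(E,\varphi)$ therefore has the form $(E,\varphi')$. The $E_k$ are stable, self-dual and pairwise non-isomorphic, so $\varphi'=\bigoplus\lambda_k\varphi_k$ with $\lambda_k\in\bC^\times$. Taking square roots of the $\lambda_k$ gives $(E,\varphi')\simeq(E,\varphi)$. Hence every $\bC$-point of $\cB$ is closed in $\cX_\alpha^{\mathrm{sd,ss}}(\tau_t)$.

A good moduli space morphism is closed and surjective, and each fibre has a unique closed point \cite{Alp}. A $\bC$-point in the same fibre as $b\in\cB(\bC)$ specializes to $b$, so it lies in the open substack $\cB$, so it is closed and equals $b$. It follows that $\cB$ is the full preimage of an open subscheme of $M_\alpha(\tau_t)$. This subscheme is a good moduli space for $\cB$ with the same $\bC$-points, hence its coarse moduli space.
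\end{proof}

\begin{para}[Example]\label{eg-sharp}
Stability cannot be weakened to semistability in (iii), even by choosing a different stability condition, as long as points have non-zero central charge. On $\bP^3$, with hyperplane class $h$, let $F=(\operatorname{Sym}^3T_{\bP^3})(-4)$. This bundle is slope semistable, and the Euler sequence gives $\ch(F)=20e^{-h}-10e^{-2h}$. So $c_1(F)=0$ and $\ch(F)-\ch(F^\vee)=20h^3$.

The bundle $F\oplus F^\vee$ is then slope semistable, and carries both an orthogonal and a symplectic form. If it were semistable for a self-dual stability condition $(Z,\cP)$, both summands would lie in $\cP(0)$. This would give $Z(F^\vee)=\overline{Z(F)}=Z(F)$, and so a point would have central charge zero.
\end{para}

\end{document}
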